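# Normal subgroups and the failure of duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give lattice identities which hold for the normal subgroups of every group, while their duals do not. Thus the congruence variety of groups is not self-dual, and neither is the class of lattices embeddable in normal subgroup lattices. For every prime $p$ the failure occurs in a finite $p$-group of nilpotency class $p$, and no smaller class is possible.

## 0. Introduction

This paper is concerned with the duality principle for lattices of normal subgroups. The principle holds in the abelian case. By Hutchinson's theorem [HC, C2], if a lattice identity is satisfied by the submodule lattices of all modules over a ring, then so is the identity obtained by interchanging joins and meets.

For arbitrary groups there are two corresponding questions:

- is the class of lattices embeddable in normal subgroup lattices closed under duality?
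- is the variety which they generate, the *congruence variety of groups*, closed under duality?

The study of these classes goes back to Jónsson [J], and the first question is listed in Worley's survey [W]. They cannot be reduced to the abelian case. Kiss and Pálfy [KP] found a finite 2-group whose normal subgroup lattice does not embed in the subgroup lattice of any abelian group, and Pálfy and Szabó [PS] separated the two classes by an identity.

The closest earlier result is due to Czédli [C1], who proved that the congruence variety of metaabelian groups is not self-dual. To pass to all groups one needs an identity which is valid with no restriction on the group, and whose dual still fails.

We answer both questions in the negative. More precisely, for *every* prime $p$ we construct a finite $p$-group $G_p$ and an identity such that (Theorem 5.1):

- the identity holds in every lattice of permuting equivalence relations, and therefore for the normal subgroups of every group;
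- its dual fails for the normal subgroups of $G_p$.

The group $G_p$ has class $p$, which is the exact threshold: for $e\ge2$, the groups of class at most $c$ and exponent dividing $p^e$ have a self-dual congruence variety *if and only if* $c<p$ (Theorem 5.2). We also obtain the separation of [PS] by means of $p$-groups, for each prime $p$ (5.3).

The obstruction to duality is a rectangular array of group elements, with commuting rows and columns, whose product by rows differs from its product by columns. For $p=2$ this is the magic square of Mermin and Peres [M, P]. Arrays of this kind for odd primes were recently constructed in finite $p$-groups by J. and R. van Dobben de Bruyn and Zeman [DDZ]; see also Ciardo [Ci] and Frembs [F] for the corresponding linear systems. We need the further property that each row and column lie in an abelian *normal* subgroup, and give a construction which does not depend on those papers.

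*Outline*. Section 1 introduces the identities. In Section 2 we show that a 'normal magic rectangle' produces a failure of their duals; these two sections already answer the questions above, with $p=2$. Sections 3 and 4 construct such a rectangle for each prime, from chains of disjoint edges in a complete graph. The conclusions are drawn in Section 5.

Groups are written multiplicatively, and $\operatorname{Nsb}G$ denotes the lattice of normal subgroups of $G$.

## 1. A family of lattice identities

The identities of this section begin like the Arguesian identities of Jónsson and Haiman [J, H]. Their proof then uses permutability again, to produce one more point.

**1.1. Linear lattices.** A lattice is *linear* if it is isomorphic to a lattice of pairwise permuting equivalence relations on a set. In such a lattice the meet is intersection and the join is composition. Each lattice $\operatorname{Nsb}G$ is linear, by means of the congruences of $G$.

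The *congruence variety* of a variety $\mathcal V$ of groups is the variety of lattices generated by the lattices $\operatorname{Nsb}G$, for $G$ in $\mathcal V$. It is self-dual if and only if its set of identities is closed under duality. Inequalities between lattice terms count as identities, and dualising them also reverses the order.

An identity $f\le g$ need only be tested on the finitely generated groups of $\mathcal V$. Indeed, an element of $f(N_1,N_2,\dots)$ belongs to $f(N_1\cap H,N_2\cap H,\dots)$ for some finitely generated subgroup $H$, and $g$ is monotone.

**1.2. The identities.** Fix $r\ge2$ and $m\ge1$. We use variables $a_i,b_i$ $(0\le i\le r)$ and $c_j,d_j$ $(1\le j\le m)$, and the terms

(1) $\quad q_{ij}=(a_i\vee c_j)\wedge(b_i\vee d_j)\qquad(0\le i\le r,\ 1\le j\le m),$

(2) $\quad a=a_1\vee\dots\vee a_r,\qquad e_i=\bigvee_{1\le h\le r,\ h\ne i}a_h\qquad(1\le i\le r).$

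The identity $\lambda_{rm}$ is

(3) $\quad\displaystyle\bigwedge_{i=0}^r(a_i\vee b_i)\wedge\bigwedge_{j=1}^m(c_j\vee d_j)\ \le\ a\vee b_0\vee\bigwedge_{j=1}^m\Big(q_{0j}\vee\bigwedge_{i=1}^r(e_i\vee q_{ij})\Big).$

**1.3. Theorem.** Every linear lattice satisfies $\lambda_{rm}$.

**Proof.** Let the pair $(x,x')$ belong to the left-hand side. There are points $z_i,y_j$ with

$$x\;a_i\;z_i\;b_i\;x',\qquad x\;c_j\;y_j\;d_j\;x',$$

and then $z_i\;q_{ij}\;y_j$, for all $i,j$.

We construct points $w_1,\dots,w_r$ such that $x\;(a_1\vee\dots\vee a_h)\;w_h$, starting from $w_1=z_1$. Given $w_h$, we have $w_h\;(a_1\vee\dots\vee a_h)\;x\;a_{h+1}\;z_{h+1}$. By permutability there is a point $w_{h+1}$ with

$$w_h\;a_{h+1}\;w_{h+1}\;(a_1\vee\dots\vee a_h)\;z_{h+1},$$

and it satisfies the required condition.

Put $w=w_r$, so that $x\;a\;w$. For $1\le i\le r$, the point $w$ is related to $w_i$ by $a_{i+1}\vee\dots\vee a_r$, and $w_i$ to $z_i$ by $a_1\vee\dots\vee a_{i-1}$ (an empty join meaning equality). Therefore $w\;e_i\;z_i$.

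It follows that $(w,y_j)$ belongs to $\bigwedge_{i\ge1}(e_i\vee q_{ij})$, for every $j$. Hence $(w,z_0)$ belongs to the last term of 1.2.3. The chain $x,w,z_0,x'$ shows that $(x,x')$ belongs to the right-hand side. □

**1.4. The dual identity.** For normal subgroups $A_i,B_i,C_j,D_j$ of a group, put

(1) $\quad Q_{ij}=(A_i\cap C_j)(B_i\cap D_j),\qquad A=\bigcap_{h=1}^rA_h,\qquad E_i=\bigcap_{1\le h\le r,\ h\ne i}A_h.$

The dual identity $\lambda^*_{rm}$ asserts that

(2) $\quad\displaystyle A\cap B_0\cap\prod_{j=1}^m\Big(Q_{0j}\cap\prod_{i=1}^r(E_i\cap Q_{ij})\Big)\ \subset\ \prod_{i=0}^r(A_i\cap B_i)\cdot\prod_{j=1}^m(C_j\cap D_j).$

## 2. Normal magic rectangles

We reduce the failure of $\lambda^*_{rm}$ to a statement about commuting elements. The link is that two commuting normal subgroups can be made disjoint in an extension of the group.

**2.1. The definition.** A *normal magic rectangle* of type $(r,m)$ in a group $P$ is an array of elements $g_{ij}$ $(0\le i\le r,\ 1\le j\le m)$ such that:

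(a) each row and each column is contained in an abelian normal subgroup of $P$,

(b) $g_{0j}=g_{1j}\cdots g_{rj}$, for every $j$,

(c) $g_{i1}\cdots g_{im}=1$, for $1\le i\le r$,

(d) the element $k=g_{01}\cdots g_{0m}$ is central and different from $1$.

In an abelian group, (b) and (c) would force $k=1$.

**2.2. The Mermin–Peres square.** Take the real matrices

$$X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$

which satisfy $X^2=Z^2=1$ and $XZ=-ZX$. Consider the following array [M, P], with rows numbered $0,1,2$:

$$\begin{matrix}X\otimes Z&\quad Z\otimes X&\quad XZ\otimes XZ\\ X\otimes1&\quad1\otimes X&\quad X\otimes X\\ 1\otimes Z&\quad Z\otimes1&\quad Z\otimes Z\end{matrix}$$

Its entries generate a group $P$ of order 32, class 2 and exponent 4, with commutator subgroup $\{\pm1\}$. The entries of any row or column commute, and together with $-1$ they generate an abelian normal subgroup. Conditions 2.1(b), (c) are immediate, and $k=(XZ)^2\otimes1=-1$.

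This is a normal magic rectangle of type $(2,3)$.

**2.3. Separating commuting subgroups.** Let $U,V$ be normal subgroups of a group $H$, with $[U,V]=1$. Form the semidirect product $(U\times V)\rtimes H$, where $H$ acts by conjugation on both factors. There is a homomorphism

(1) $\quad\mu\colon(U\times V)\rtimes H\to H,\qquad\mu(x,y,h)=xyh.$

Moreover the semidirect product embeds in $H^3$, by $(x,y,h)\mapsto(xh,yh,h)$.

Let $\pi\colon F\to H$ be a homomorphism defined on a free group. We obtain a homomorphism $\theta\colon F\to(U\times V)\rtimes H$ with $\mu\theta=\pi$ by choosing a basis of $F$ and lifting each of its elements $f$ in one of three ways:

- *to $U$*, as $(\pi f,1,1)$, provided that $\pi f\in U$,
- *to $V$*, as $(1,\pi f,1)$, provided that $\pi f\in V$,
- *to $H$*, as $(1,1,\pi f)$.

The preimages under $\theta$ of the factors $U$ and $V$ are normal subgroups of $F$, and

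(2) $\quad\theta^{-1}(U)\cap\theta^{-1}(V)=\operatorname{Ker}\theta\subset\operatorname{Ker}\pi.$

**2.4. Theorem** (From rectangles to lattices). If a finite group $P$ contains a normal magic rectangle of type $(r,m)$, with $r\ge2$, then $\lambda^*_{rm}$ fails in $\operatorname{Nsb}G$, for some finite group $G$ in the variety generated by $P$.

**Proof.** (a) Let $F$ be the free group on the letters $s_{ij}$ $(0\le i\le r)$ and $t_{ij}$ $(1\le i\le r)$, where $1\le j\le m$. Define

(1) $\quad t_{0j}=t_{1j}\cdots t_{rj},\qquad n_{ij}=t_{ij}s_{ij}^{-1}\ \ (0\le i\le r),\qquad u=t_{01}\cdots t_{0m}.$

Let $H$ be the quotient of $P\times P$ by the central subgroup generated by $(k^{-1},k)$; we write its elements as pairs. Define $\pi\colon F\to H$ by

(2) $\quad\pi(s_{ij})=(g_{ij},1),\qquad\pi(t_{ij})=(1,g_{ij}).$

The second formula also holds for $i=0$, by 2.1(b). Consequently

(3) $\quad\pi(n_{ij})=(g_{ij}^{-1},g_{ij}),\qquad\pi(u)=(1,k)\ne1.$

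(b) For each row or column, choose an abelian normal subgroup $K$ of $P$ containing it. Let $U$ and $V$ be the images of $K\times P$ and $K\times1$ in $H$. They are normal and commute, so that 2.3 applies. We now specify a lifting $\theta$ for each row and column. The basis elements which are not mentioned are lifted to $H$.

*Row $i$, with $i\ge1$.* In the basis of $F$, replace $t_{ij}$ by $n_{ij}$, for all $j$. Lift these $n_{ij}$ to $U$, as well as all $t_{hj}$ with $h\ne0,i$. Lift the elements $s_{ij}$ of this row to $V$. Put $A_i=\theta^{-1}(U)$ and $B_i=\theta^{-1}(V)$.

Since $t_{ij}=n_{ij}s_{ij}$, the element $\theta(u)$ lies in $U\times V$. Its $V$-component is $\prod_j\pi(s_{ij})$, which is trivial by 2.1(c). Thus $u\in A_i$.

*Row $0$.* Replace $t_{1j}$ by $n_{0j}=t_{1j}t_{2j}\cdots t_{rj}s_{0j}^{-1}$, for all $j$; this again gives a basis. Lift the $n_{0j}$ to $U$ and the $s_{0j}$ to $V$. Put $A_0=\theta^{-1}(U)$ and $B_0=\theta^{-1}(V)$.

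Since $t_{0j}=n_{0j}s_{0j}$, the element $\theta(u)$ lies in $U\times V$. As the entries of the row commute, its $U$-component is $\prod_j(g_{0j}^{-1},g_{0j})=(k^{-1},k)=1$. Thus $u\in B_0$.

*Column $j$.* Replace $t_{ij}$ by $n_{ij}$, for $1\le i\le r$, and lift these elements to $U$. Lift $s_{0j},\dots,s_{rj}$ to $V$. Put $C_j=\theta^{-1}(U)$ and $D_j=\theta^{-1}(V)$.

We have $n_{0j}=n_{1j}s_{1j}\cdots n_{rj}s_{rj}s_{0j}^{-1}$. Its image lies in $U\times V$, with trivial $V$-component by 2.1(b). Thus $n_{0j}\in C_j$.

(c) We have obtained, for all $i$ and $j$,

$$n_{ij}\in A_i\cap C_j,\qquad s_{ij}\in B_i\cap D_j,$$

so that $t_{ij}\in Q_{ij}$. For $i\ge1$ we also have $t_{ij}\in E_i$. By (1),

$$t_{0j}\in Q_{0j}\cap\prod_{i=1}^r(E_i\cap Q_{ij}).$$

As $u\in A\cap B_0$, the element $u$ belongs to the left-hand side of 1.4.2. The right-hand side is contained in $\operatorname{Ker}\pi$, by 2.3.2, and does not contain $u$, by (3).

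(d) All the subgroups $A_i,B_i,C_j,D_j$ contain the intersection $N$ of the kernels of the $r+1+m$ liftings. The identity therefore fails in $\operatorname{Nsb}G$, for $G=F/N$. By 2.3, this group embeds in a finite power of $H$. □

## 3. Chains of disjoint cells

A prime $p$ is fixed, here and in the next section. We construct two chains in the $p$-fold deleted product of a complete graph. Deleted products and their symmetries are the classical setting of van Kampen's obstruction [K] and of the topological Tverberg theorem [BSS]; the facts we need will be proved directly.

**3.1. The chain groups.** Consider the complete graph on the positive integers. Its *cells* are the empty cell $\emptyset$, the vertices $v$ and the edges $[v,w]$ with $v<w$; they have *size* $0,1,2$, respectively. We put $[w,v]=-[v,w]$, and

$$\partial[v,w]=w-v,\qquad\partial v=\emptyset,\qquad\partial\emptyset=0.$$

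Let $I=\mathbb Z/p$. For $d\in\{0,1,2\}^I$, let $C_d$ be the free abelian group on the tuples $(\sigma_0,\dots,\sigma_{p-1})$ of *pairwise disjoint* cells, where $\sigma_i$ has size $d_i$. We write $1_S$ for the characteristic function of $S\subset I$.

The operator $\partial_i$ applies $\partial$ in position $i$. These operators commute, and $\partial_i^2=0$. The rotation and the norm are

(1) $\quad\rho(\sigma_0,\dots,\sigma_{p-1})=(\sigma_{p-1},\sigma_0,\dots,\sigma_{p-2}),\qquad\nu=1+\rho+\dots+\rho^{p-1},$

so that $\rho\partial_i=\partial_{i+1}\rho$.

**3.2. Lemma** (Filling). Let $d$ be given. For each $i$ with $d_i\ge1$, let $\alpha_i\in C_{d-1_{\{i\}}}$, and suppose that $\partial_i\alpha_i=0$ and $\partial_i\alpha_j=\partial_j\alpha_i$, for all such $i,j$. Then there is $\alpha\in C_d$ with $\partial_i\alpha=\alpha_i$ for all these $i$.

**Proof.** We start from $\alpha=0$ and treat one index at a time. Suppose that $\partial_j\alpha=\alpha_j$ for the indices $j$ already treated, and let $i$ be the next one. The chain $z=\alpha_i-\partial_i\alpha$ is annihilated by $\partial_i$ and by those $\partial_j$.

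Choose a vertex $w$ which does not occur in $z$. Let $h$ act in position $i$, replacing $\emptyset$ by $w$ and a vertex $v$ by $[w,v]$. Then $\partial_ihz=z-h\partial_iz=z$, while $\partial_jhz=h\partial_jz=0$ for the previous indices. We replace $\alpha$ by $\alpha+hz$. □

**3.3. Theorem.** There are chains $\beta\in C_{(1,\dots,1)}$ and $\gamma\in C_{(2,\dots,2)}$ such that:

(i) the sum of the coefficients of $\beta$ is $1$,

(ii) $\partial_0\cdots\partial_{p-1}\gamma=(1-\rho)\beta$,

(iii) $\partial_i(\nu\gamma)=0$, for every $i$.

**Proof.** Since $p$ is prime, $I$ acts freely by translation on its proper non-empty subsets.

(a) We construct chains $\beta_S\in C_{1_S}$, by induction on the cardinality of $S\subset I$, so that

$$\beta_\emptyset=(\emptyset,\dots,\emptyset),\qquad\partial_i\beta_S=\beta_{S\setminus\{i\}}\ \ (i\in S),\qquad\rho\beta_S=\beta_{S+1}\ \ (S\ne I).$$

For one set in each orbit of proper non-empty subsets we apply 3.2, and for the others we rotate. A last application of 3.2 gives $\beta=\beta_I$, which satisfies (i).

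The chain $z=(1-\rho)\beta$ has $\partial_iz=0$ for all $i$, and $\nu z=0$.

(b) We now construct chains $\gamma_S\in C_{1_I+1_S}$, starting from $\gamma_\emptyset=z$, so that

(1) $\quad\partial_i\gamma_S=\gamma_{S\setminus\{i\}}\ \ (i\in S),\qquad\partial_i\gamma_S=0\ \ (i\notin S),$

(2) $\quad\sum_{h\in I}\rho^{-h}\gamma_{S+h}=0\qquad(S\ne I).$

Suppose this is done for all sets smaller than a proper non-empty set $S$. The boundary values prescribed by (1) satisfy the hypotheses of 3.2. We can therefore choose $\gamma_{S+h}$ satisfying (1), for each $h\ne0$, and put

$$\gamma_S=-\sum_{h\ne0}\rho^{-h}\gamma_{S+h}.$$

Then (2) holds on the whole orbit of $S$. The chain $\gamma_S$ also satisfies (1): this is clear for $i\notin S$, and for $i\in S$ it follows from (2) applied to $S\setminus\{i\}$.

Finally, 3.2 gives a chain $\gamma=\gamma_I$ satisfying (1). This implies (ii), while (iii) is equation (2) for $I\setminus\{i\}$. □

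## 4. A rectangle for every prime

The rectangle will be built on the incidences of a complete graph, as in Arkhipov's treatment of magic squares [A]. Its central defect comes from the first denominator $p$ of the Hausdorff series, and is detected by the chain $\gamma$.

We write $R=\mathbb Z_{(p)}$. A non-commutative polynomial over $\mathbb Q$ is said to be *integral* if its coefficients lie in $R$.

**4.1. The Hausdorff series.** We use the following standard facts [R].

- A free Lie $R$-algebra is a free $R$-module, and consists of the integral Lie polynomials.
- The homogeneous components $\Phi_d$ of $\Phi(\xi_1,\dots,\xi_q)=\log(e^{\xi_1}\cdots e^{\xi_q})$ are Lie polynomials, and $\Phi_1=\sum\xi_i$.
- A rational Lie algebra of class at most $p$ is a group of class at most $p$ under $a*b=\Phi(a,b)$. In this group powers are multiples, and $a*b*(-a)=e^{\operatorname{ad}a}b$.

Comparing degrees in $e^\Phi=e^{\xi_1}\cdots e^{\xi_q}$, we see by induction that $\Phi_d$ is integral for $d<p$. In degree $p$, the only other terms which can fail to be integral are $\Phi_1^p/p!$ on the left and the terms $\xi_i^p/p!$ on the right. Therefore

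(1) $\quad\Phi_p=\Psi+\dfrac{\omega}{p!},\qquad\omega=\sum_i\xi_i^p-\Big(\sum_i\xi_i\Big)^p,\qquad\Psi\text{ integral}.$

In particular $p\Phi_p$ is an integral Lie polynomial.

**4.2. The Lie algebra of a complete graph.** Take $\beta,\gamma$ as in 3.3, and choose $n\ge3$ so that all their vertices lie in $\{1,\dots,n\}$. From now on, vertices and edges are those of the complete graph on this set, and the edges are taken in a fixed order.

Let $\mathfrak f=\mathfrak f_1\oplus\dots\oplus\mathfrak f_p$ be the free Lie $R$-algebra on letters $x_e$, one for each edge, truncated above degree $p$. Write $\varepsilon_{ve}$ for the coefficient of $v$ in $\partial e$, and put

(1) $\quad y_v=\sum_e\varepsilon_{ve}x_e,\qquad\text{so that}\quad\sum_vy_v=0.$

Let $\mathfrak y$ be the ideal generated by all the $y_v$, and $\mathfrak j_v$ the ideal generated by the $x_e$ with $v\in e$. We consider the graded ideal

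(2) $\quad\mathfrak i=\mathfrak y+p\mathfrak f+\sum_v[\mathfrak j_v,\mathfrak j_v]$

and the rational Lie polynomials of degree $p$

(3) $\quad\kappa_v=\Phi_p\big((\varepsilon_{ve}x_e)_e\big),\qquad\kappa=\sum_v\kappa_v+\Phi_p(y_1,\dots,y_n).$

**4.3. Lemma** (The defect). The polynomial $\kappa$ belongs to $\mathfrak f_p$ and does not belong to $\mathfrak i$.

**Proof.** (a) By 4.1.1, $\kappa$ differs by an integral polynomial from

$$\frac1{p!}\Big(\sum_{v,e}(\varepsilon_{ve}x_e)^p-\sum_vy_v^p+\sum_vy_v^p\Big)=\frac{1+(-1)^p}{p!}\sum_ex_e^p.$$

This is integral for every prime $p$, whence $\kappa\in\mathfrak f_p$.

(b) Identify the monomials of degree $p$ in the letters $x_e$ with $p$-tuples of edges, not necessarily disjoint. The rotation $\rho$ acts on them, and preserves the bilinear pairing $\langle\ ,\ \rangle$ for which the tuples are orthonormal. We do the same with monomials in letters $\xi_1,\dots,\xi_n$ and $p$-tuples of vertices.

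If $f$ has degree $p-1$ and $x$ is a letter, then

(1) $\quad[f,x]=(1-\rho)(fx).$

We shall also use the congruence of polynomials in $\rho$

(2) $\quad(1-\rho)^{p-1}\equiv\nu\pmod p.$

Define an $R$-linear map

$$\varphi\colon\mathfrak f_p\to R/pR,\qquad\varphi(g)=\langle\gamma,(1-\rho)^{p-2}g\rangle\bmod p.$$

(c) *The map $\varphi$ vanishes on $\mathfrak i\cap\mathfrak f_p$.* It plainly vanishes on $p\mathfrak f_p$.

Every monomial occurring in an element of $[\mathfrak j_v,\mathfrak j_v]$ has two positions whose edges contain $v$, and so do its rotations. Such tuples do not occur in $\gamma$.

The component of degree $p$ of $\mathfrak y$ is spanned by brackets $[f,x]$, where $f\in\mathfrak y$ and $x$ is a letter. By (1) and (2),

$$\varphi([f,x])\equiv\langle\gamma,\nu(fx)\rangle=\langle\nu\gamma,fx\rangle.$$

Now $fx$ is a linear combination of products having some $y_v$ in a position $i$, and letters elsewhere. By 4.2.1, the pairing of such a product with $\nu\gamma$ is a coefficient of $\partial_i(\nu\gamma)$. This is zero by 3.3(iii).

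(d) *We have $\varphi(\kappa)=1$.* The terms $\kappa_v$ contribute nothing to the rational number $\langle\gamma,(1-\rho)^{p-2}\kappa\rangle$, because all the edges occurring in $\kappa_v$ contain $v$.

For the remaining term, note that $\langle\gamma,y_{v_0}\cdots y_{v_{p-1}}\rangle$ is the coefficient of $(v_0,\dots,v_{p-1})$ in $\partial_0\cdots\partial_{p-1}\gamma$. Write $\Phi_p,\Psi,\omega$ for the polynomials of 4.1.1 in $\xi_1,\dots,\xi_n$. By 3.3(ii),

$$\langle\gamma,(1-\rho)^{p-2}\kappa\rangle=\langle(1-\rho)\beta,(1-\rho)^{p-2}\Phi_p\rangle=-\langle\beta,\rho^{-1}(1-\rho)^{p-1}\Phi_p\rangle.$$

Since $\rho\omega=\omega$, we can replace $\Phi_p$ by the integral polynomial $\Psi$ in the last expression. Then (2) gives

$$\varphi(\kappa)\equiv-\langle\beta,\nu\Psi\rangle.$$

By (1), $\nu$ annihilates the Lie polynomial $\Phi_p$. Therefore $\nu\Psi=-\omega/(p-1)!$. The tuples occurring in $\beta$ have distinct entries, so that $\langle\beta,\omega\rangle=-1$, by 3.3(i). By Wilson's theorem,

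$$\varphi(\kappa)\equiv-\frac1{(p-1)!}\equiv1\pmod p.$$

Together with (c), this proves that $\kappa\notin\mathfrak i$. □

**4.4. The group.** The elements $y_1,\dots,y_{n-1}$ and the letters $x_e$ with $n\notin e$ form a basis of $\mathfrak f_1$. Thus $L=\mathfrak f/\mathfrak y$ is a truncated free Lie $R$-algebra, and embeds in $L\otimes\mathbb Q$. Let $J_v$ and $W$ be the images of $\mathfrak j_v$ and $\mathfrak i$ in $L$, so that

$$W=pL+\sum_v[J_v,J_v].$$

By 4.1, the set

(1) $\quad L^+=L_1\oplus\dots\oplus L_{p-1}\oplus p^{-1}L_p$

is a subgroup of $(L\otimes\mathbb Q,*)$. Indeed, the components of degree $p$ are central, and for $a,b\in L^+$ we have $\Phi_d(a,b)\in L$ when $2\le d<p$, and $\Phi_p(a,b)\in p^{-1}L_p$.

Conjugation by $a\in L^+$ is the operator $\sum_{d<p}(\operatorname{ad}a)^d/d!$. It therefore preserves every ideal of $L$.

*The ideal $W$ is a normal subgroup of $L^+$.* It remains to check closure under $*$. For $a,b\in W$ and $d<p$ we have $\Phi_d(a,b)\in W$. The term $\Phi_p(a,b)$ depends only on the components of degree 1 of $a$ and $b$. These lie in $pL_1$, whence $\Phi_p(a,b)\in p^{p-1}L_p\subset W$.

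We define the quotient group

(2) $\quad P=L^+/W.$

It has class at most $p$. Its exponent divides $p^2$, since $p^2L^+\subset pL$. The filtration by degree gives it a finite normal series whose factors are quotients of the finite groups $L_d/p^2L_d$. Hence $P$ is a finite $p$-group.

**4.5. Theorem.** The group $P$ contains a normal magic rectangle of type $\big(n,\binom n2+1\big)$.

**Proof.** (a) Let $K_v$ be the subgroup of $P$ generated by the image of $J_v$. It is normal, because $J_v$ is stable under conjugation. We show that it is abelian.

For $a,b\in J_v$ we have $a*b*(-a)=b+f$, with $f\in[J_v,J_v]$. The commutator of $a$ and $b$ is thus

$$(b+f)*(-b)=\sum_{d\le p}\Phi_d(b+f,-b).$$

Each summand, as a Lie polynomial in $b$ and $f$, vanishes at $f=0$. It is therefore a combination of brackets of length $d$ involving $f$. For $d<p$ the coefficients are in $R$, and the summand lies in the ideal $[J_v,J_v]\subset W$. For $d=p$ it is zero, since $f$ has no component of degree 1.

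(b) Let $\bar x_e\in P$ be the class of $x_e$. The image of $\kappa_v$ in $L\otimes\mathbb Q$ lies in $p^{-1}L_p$; let $k_v$ be its class in $P$, a central element.

In $L^+$, the ordered product of the elements $\varepsilon_{ve}x_e$ is

$$y_v+\sum_{2\le d<p}\Phi_d\big((\varepsilon_{ve}x_e)_e\big)+\kappa_v.$$

The first term is zero, the middle one lies in $[J_v,J_v]$, and the last is central. Therefore

(1) $\quad\prod_e\bar x_e^{\,\varepsilon_{ve}}=k_v.$

The product $k_1\cdots k_n$ is the class of $\sum_v\kappa_v$. Since the $y_v$ vanish in $L$, this sum is the image of $\kappa$, which is not in $W$, by 4.3. Thus

(2) $\quad k_1\cdots k_n\ne1.$

(c) The rectangle has rows $0,1,\dots,n$, a column for each edge $e$, and one more column $\infty$. For $1\le v\le n$, put

$$g_{ve}=\bar x_e^{\,\varepsilon_{ve}},\qquad g_{v\infty}=k_v^{-1},\qquad g_{0e}=1,\qquad g_{0\infty}=(k_1\cdots k_n)^{-1}.$$

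Row $v$ lies in the product of $K_v$ with the centre, an abelian normal subgroup. Column $e$ lies in $K_v$, for an endpoint $v$ of $e$. Row $0$ and column $\infty$ are central. This proves 2.1(a).

Condition 2.1(b) holds because $\sum_v\varepsilon_{ve}=0$. Conditions 2.1(c) and (d) follow from (1) and (2). □

## 5. The failure of duality

We combine the previous results, and compare them with the behaviour of groups of small class.

**5.1. Theorem** (Main theorem). For every prime $p$ there are a finite group $G_p$, of class at most $p$ and exponent dividing $p^2$, and a lattice identity which holds in every linear lattice and whose dual fails in $\operatorname{Nsb}G_p$.

Consequently:

(a) the dual of $\operatorname{Nsb}G_p$ does not embed in the normal subgroup lattice of any group, and is not even a homomorphic image of a linear lattice;

(b) the congruence variety of groups is not self-dual, nor is that of any variety of groups containing some $G_p$.

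For $p=2$ one can take the identity $\lambda_{2,3}$, in twelve variables, and a group with fifteen generators.

**Proof.** Apply Theorem 2.4 to the rectangle of 4.5, or to that of 2.2 if $p=2$. The resulting group $G_p$ lies in the variety generated by $P$, and inherits the bounds on class and exponent. The identity $\lambda_{rm}$ holds in all linear lattices, by 1.3. It therefore holds in all normal subgroup lattices, and in the varieties generated by either class. It fails in the dual of $\operatorname{Nsb}G_p$, which proves (a) and (b). □

**5.2. Theorem** (The threshold). Let $p$ be a prime, $c\ge1$ and $e\ge2$. Let $\mathcal V$ be the variety of nilpotent groups of class at most $c$ and exponent dividing $p^e$. The congruence variety of $\mathcal V$ is self-dual if and only if $c<p$.

Moreover, every group $G_p$ as in 5.1 has class exactly $p$.

**Proof.** If $c\ge p$, then $\mathcal V$ contains $G_p$ and 5.1(b) applies.

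Let $c<p$. The finitely generated groups of $\mathcal V$ are finite, so by 1.1 it suffices to consider its finite groups $G$. We use Lazard's correspondence [L]: a finite $p$-group of class less than $p$ carries a Lie ring structure in which multiples are powers and the ideals are precisely the normal subgroups.

Thus $\operatorname{Nsb}G$ is a sublattice of the subgroup lattice of a finite abelian group of exponent dividing $p^e$. These abelian groups belong to $\mathcal V$, so their subgroup lattices generate its congruence variety. Each of these lattices is isomorphic to its dual, by character duality. The congruence variety is therefore self-dual.

By 5.1(b), such a variety $\mathcal V$ cannot contain $G_p$. This proves the last assertion. □

**5.3. Comparison with abelian groups.** By Theorem 1.3 and Hutchinson's theorem [HC], each identity $\lambda^*_{rm}$ holds in the subgroup lattice of every abelian group. Hence $\operatorname{Nsb}G_p$ lies outside the congruence variety of abelian groups.

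On the other hand, the proof of 5.2 shows that this variety contains the normal subgroup lattice of every finite $p$-group of class less than $p$. The separation found by Pálfy and Szabó [PS] therefore occurs among the finite $p$-groups for every prime $p$, and it begins exactly at class $p$.
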